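\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ini}{Ini}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}

\begin{document}

\title{The order types of chain varieties of monoids and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all chains that are subvariety lattices of varieties of monoids, of semigroups or of groups. Apart from the chains with at most two elements, they are the chains of initial segments of countable linear orders with a first and a second element. Each of them is realized by a variety of groups of any sufficiently large prime exponent, and so is every finite distributive lattice with exactly one atom. In particular, a chain variety can have continuum many subvarieties, and a subvariety lattice can satisfy the ascending chain condition but not the descending one.
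\end{abstract}

\keywords{Monoid, group, variety, lattice of varieties, chain, small cancellation}

\maketitle

\section{Introduction and summary}
\label{intro}

We write $L(\mathbf V)$ for the subvariety lattice of a variety $\mathbf V$. If $L(\mathbf V)$ is linearly ordered, then $\mathbf V$ is a \emph{chain variety}. Three large classes of such varieties have been listed: locally finite varieties of groups by Artamonov~\cite{Art}, non-group varieties of semigroups by Sukhanov~\cite{Suk}, and non-group varieties of monoids by Gusev and Vernikov~\cite{GV}. In the last two lists every subvariety lattice is finite or has order type $\omega+1$. Gusev~\cite{Gus} later described all aperiodic monoid varieties with a distributive subvariety lattice. The surveys~\cite{GLV,SVV} give the wider context.

These results leave open the case of periodic groups that are not locally finite. The closest earlier work on this case is due to Kozhevnikov~\cite{Koz}. For every sufficiently large prime $p$ he found uncountably many varieties that cover the variety of abelian groups of exponent $p$; see also~\cite{IS}. His chain varieties have three subvarieties each. They show that there are very many chain varieties, but not which chains occur. We answer the latter question completely.

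For a partially ordered set $Q$, let $\Ini(Q)$ be the lattice of its initial segments (down-sets), including $\varnothing$ and $Q$. Countable sets may be finite or empty. Chains with one or two elements are the subvariety lattices of the trivial variety and of the atoms, so we leave them aside.

\begin{theorem}
\label{main}
There is a number $p_0$ with the following property. For a prime $p>p_0$ and a chain $\mathbb L$ with more than two elements, the following are equivalent:
\begin{itemize}
\item[a)] $\mathbb L\cong L(\mathbf V)$ for a variety of monoids $\mathbf V$;
\item[b)] $\mathbb L\cong L(\mathbf V)$ for a variety of semigroups $\mathbf V$;
\item[c)] $\mathbb L\cong L(\mathbf V)$ for a variety $\mathbf V$ of groups of exponent $p$;
\item[d)] $\mathbb L\cong\Ini(Q)$ for a countable chain $Q$ that has a first and a second element.
\end{itemize}
\end{theorem}

Thus every countable successor ordinal occurs, and so do chains that contain a copy of the real line. So does the chain $3+\omega^*$, which satisfies the ascending but not the descending chain condition. These finiteness conditions are discussed in~\cite[Section~10]{SVV} and~\cite[Section~7]{GLV}. We know of no earlier variety of semigroups or groups whose subvariety lattice is infinite and satisfies the ascending chain condition.

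The same construction gives a second result. The condition on atoms in it is necessary, because a non-trivial variety of exponent $p$ contains exactly one atom.

\begin{theorem}
\label{finite}
For every prime $p>p_0$, every finite distributive lattice with exactly one atom is the subvariety lattice of a variety of groups of exponent $p$.
\end{theorem}

The difficulty in both theorems is to control \emph{all} subvarieties. For Theorem~\ref{main} we construct a group $G$ with three features. First, all non-abelian subgroups of its ultrapowers are simple. This reduces the identities of $G$ to its existential sentences. Second, $G$ contains a prescribed chain of subgroups, which survive the construction because they are the fixed subgroups of automorphisms. Third, every existential sentence true in $G$ becomes true at a definite place of this chain, and above that place it has witnesses of bounded length in every non-abelian finitely generated subgroup.

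Several ingredients are borrowed. The shape of the relators~\eqref{relator} comes from Ol'shanskii's Tarski monsters~\cite{Ols}, and embedding prescribed groups into such monsters goes back to Obraztsov~\cite{Obr}. The induction in Section~\ref{actions} follows the approach to the Burnside problem of Delzant and Gromov~\cite{DG} and Coulon~\cite{C14,C16,C18}. Their small cancellation theorem is the one deep result that we quote. The patching argument in Proposition~\ref{algebra} is modelled on the theory of discriminator varieties~\cite[Chapter~IV]{BS}, and Lemma~\ref{generic} is an instance of finite forcing.

There are seven sections. Section~\ref{prelim} collects preliminaries and Section~\ref{actions} develops the geometric tools. Section~\ref{necessity} proves that condition~d) is necessary. Sections~\ref{groups} and~\ref{chain} prove that it is sufficient. Section~\ref{cor} contains the proof of Theorem~\ref{finite} and some corollaries.

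\section{Preliminaries}
\label{prelim}

A variety of groups of exponent $p$ is also a variety of monoids and of semigroups, with the same subvarieties. Hence c) implies a) and b) in Theorem~\ref{main}. We denote by $\var\mathcal K$ the variety generated by a class $\mathcal K$, and by $\mathbb Z_p$ the cyclic group of order $p$.

\subsection{Varieties generated by simple groups}

A class is \emph{universal} if it is defined by universal first-order sentences. The least universal class containing a group $G$ consists of the groups that embed in ultrapowers of $G$. For a class $\mathcal K$, let $\mathcal K_0$ consist of its finitely generated non-abelian members.

\begin{proposition}
\label{algebra}
Let $\mathcal K$ be a universal class of groups satisfying $x^p=1$. Suppose that $\mathbb Z_p\in\mathcal K$ and that all non-abelian members of $\mathcal K$ are simple. Then:
\begin{itemize}
\item[(i)] every non-trivial subvariety $\mathbf W$ of $\var\mathcal K$ is generated by $\mathbb Z_p$ and $\mathbf W\cap\mathcal K_0$;
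\item[(ii)] every finitely generated non-abelian simple group in $\var\mathcal K$ belongs to $\mathcal K_0$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to show that every finitely generated group in $\var\mathcal K$ is a subdirect product of an abelian group and of groups from $\mathcal K_0$.

Let $F$ be a free group of finite rank $k$, and let $\mathcal N$ be the set of its normal subgroups $N$ with $F/N\in\mathcal K_0$. This is a closed subspace of $2^F$, so it is compact and has a base of clopen sets. For $U\subseteq\mathcal N$, let $N_U$ be the intersection of the members of $U$. Put $E=F/N_{\mathcal N}$. We use the same names for the images of these subgroups in $E$.

Call normal subgroups \emph{comaximal} if their product is the whole group. In a perfect group, a normal subgroup that is comaximal with $N_1$ and with $N_2$ is comaximal with $[N_1,N_2]$, and hence with $N_1\cap N_2$. We use this repeatedly.

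\emph{Step 1: $E$ is perfect, and $N_UN_V=E$ for disjoint closed sets $U,V$.} Each $F/N$ with $N\in\mathcal N$ is perfect, and finitely many relations witness this. So there is a clopen partition $U_1,\dots,U_n$ of $\mathcal N$ such that every $E/N_{U_i}$ is perfect. Each $N_{U_i}$ maps onto any solvable quotient of $E$, while $[N_{U_1},\dots,N_{U_n}]=1$. Thus all solvable quotients of $E$ are nilpotent of class less than $n$. Therefore the derived series of $E$ reaches a perfect subgroup $P$ in finitely many steps. This subgroup maps onto every $E/N_{U_i}$. Put $P_U=P\cap N_U$.

Distinct $N,N'\in\mathcal N$ are comaximal. Since $F$ is finitely generated, they have neighbourhoods $O,O'$ with $N_ON_{O'}=E$. Then $P=[P,E]\subseteq P_OP_{O'}$. By compactness, $P_UP_V=P$ for all disjoint closed $U,V$. Given $e\in E$, we can therefore choose $e_i\in P$ that agrees with $e$ modulo $N_{U_i}$ and lies in $N_{U_j}$ for all $j\ne i$. Then $e=e_1\cdots e_n$. So $E=P$, and both claims follow.

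\emph{Step 2: every normal subgroup $B$ of $E$ is an intersection of members of $\mathcal N$.} Let $e$ lie in all members that contain $B$. Let $U$ be the clopen set of those $N$ with $e\notin N$, and let $V$ be its complement. For $N\in U$ we have $BN=E$, so $BN_O=E$ for a neighbourhood $O$ of $N$. By compactness, $BN_U=E$. By Step~1, $E=N_U\times N_V$ and $N_V$ is perfect. Hence
$$
e\in N_V=[N_V,E]=[N_V,B]\subseteq B.
$$

\emph{Step 3.} By Step~1, the free group of rank $k$ in $\var\mathcal K$ is $E\times\mathbb Z_p^k$. For a normal subgroup $B$ of $E$, the subgroups $B$ and $[B,E]$ lie in the same members of $\mathcal N$, so they coincide by Step~2. Thus every normal subgroup of $E\times\mathbb Z_p^k$ contains its projection to $E$, and is the product of its two projections. Step~2 now completes the proof.
\end{proof}

\subsection{Hyperbolic spaces}

All spaces are length spaces, and all actions are by isometries. We write $|x-y|$ for the distance, $(x|y)_v$ for the Gromov product, and $\|g\|=\lim|x-g^nx|/n$. An isometry $g$ is \emph{loxodromic} if $\|g\|>0$. A set of isometries \emph{moves $x$ by at most $r$} if each of its members does. In a $\delta$-hyperbolic space, a \emph{segment} $[x,y]$ is a path from $x$ to $y$ of length at most $|x-y|+\delta$.

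There is an absolute constant $c\ge100$ for which the following standard facts hold in every $\delta$-hyperbolic space. See~\cite{CDP}, \cite[Section~2]{C14} and \cite[Sections~2,~3]{C16}, and also~\cite{BF} for (H4).

\begin{itemize}
\item[(H1)] Let $g$ move $x$ and $y$ by at most $r$. Then it moves all points of $[x,y]$ by at most $r+c\delta$. If $g$ is not loxodromic, it moves by at most $c\delta$ the points of $[x,y]$ at distance at least $r$ from both ends. If $g'$ also moves $x$ and $y$ by at most $r$, then $[g,g']$ and $g[g,g']g^{-1}$ move by at most $c\delta$ the points of $[x,y]$ at distance at least $10r+c\delta$ from both ends.
\item[(H2)] An isometry $g$ moves the midpoint of $[x,gx]$ by at most $\|g\|+c\delta$.
\item[(H3)] A loxodromic isometry $g$ has a \emph{cylinder} $Y_g$. This is a strongly quasi-convex set that depends only on the two ends of $g$ and lies within Hausdorff distance $c\delta$ of a quasi-geodesic line joining them. An isometry $\gamma$ fixing both ends moves all points of $Y_g$ by at most $\|\gamma\|+c\delta$. The distance from a point $x$ to $Y_g$ is at most $|x-gx|+c\delta\log_2(2+\delta/\|g\|)$.
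\item[(H4)] If a finite set $S$ of isometries moves no point by at most $c\delta$, then some product of at most two elements of $S$ is loxodromic.
\item[(H5)] Let $(x_i)_{i\in\mathbb Z}$ satisfy $(x_{i-1}|x_{i+1})_{x_i}\le r$ and $|x_i-x_{i+1}|\ge\ell\ge10(r+c\delta)$. Then $|x_i-x_j|\ge|i-j|\ell/2$, and each finite piece of the broken line through the $x_i$ is within Hausdorff distance $r+c\delta$ of a segment joining its ends. If $n\ge1$ and $gx_i=x_{i+n}$ for all $i$, then $\|g\|\ge n\ell/2$ and the broken line is within Hausdorff distance $r+c\delta$ of $Y_g$.
\end{itemize}

The last part of (H1) holds because $g$ and $g'$ act on the middle of $[x,y]$ as shifts, up to an error $O(\delta)$. For the last part of (H3), note that $|x-g^2x|\le|x-gx|+\|g\|+O(\delta)$ by (H2), and square $g$ repeatedly until its translation length is a large multiple of $\delta$.

\subsection{The small cancellation theorem}

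Let $G$ act on an $\eta$-hyperbolic space $X$. Let $\mathcal Q$ be a $G$-invariant family of pairs $(R,Y)$, where $Y$ is strongly quasi-convex and $R\le\Stab(Y)$. The \emph{cone-off} $\dot X$ is obtained by attaching to $X$ a hyperbolic cone of radius $\rho$ over each $Y$. We call $X$ the \emph{base}. The \emph{depth} of a point is its distance from the base. We need the following properties of this construction~\cite{C14,C16}.

\begin{itemize}
\item[(C1)] The inclusion $X\to\dot X$ does not increase distances. Base points at distance $s<2\rho$ in $\dot X$ are at distance at most $\pi\sinh(s/2)$ in $X$.
\item[(C2)] Distinct apices are at least $2\rho$ apart, and the complement of the base is the union of the open $\rho$-balls around them. A point of depth $s>0$ is at distance $\rho-s$ from the apex of its cone. Hence an isometry that permutes the apices and moves this point by less than $2s$ fixes that apex.
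\item[(C3)] Let $v$ be the apex over $Y$. If $g\in\Stab(Y)$ has translation length at least $\pi\sinh\rho$ in $X$, then $|x-gx|=2|x-v|$ whenever $|x-v|<\rho/3$.
\end{itemize}

Let $K$ be generated by all the groups $R$. Put $\bar G=G/K$ and $\bar X=\dot X/K$. Bars denote images. The words base, apex and depth are used in $\bar X$ too, and (C2) holds there.

\begin{theorem}[{\cite[Theorem~4.8]{C18}; see also~\cite{C16,DG}}]
\label{sc}
There are positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$ with the following property. Suppose that $\rho\ge\rho_0$ and $\eta\le\delta_0$. Suppose that for distinct pairs $(R,Y),(R',Y')\in\mathcal Q$ the $5\eta$-neighbourhoods of $Y$ and $Y'$ meet in a set of diameter at most $\Delta_0$. Suppose also that $\|g\|\ge10\pi\sinh\rho$ for all non-trivial elements $g$ of the groups $R$. Then:
\begin{itemize}
\item[(i)] $\bar X$ is $\delta_1$-hyperbolic;
\item[(ii)] the stabilizer in $\bar G$ of the apex over $Y$ is $\Stab(Y)/R$;
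\item[(iii)] for every base point $x$, the projection maps the ball $B(x,\rho/20)$ of $\dot X$ isometrically onto $B(\bar x,\rho/20)$, and no non-trivial element of $K$ fixes $x$.
\end{itemize}
\end{theorem}

The action is not assumed to be proper, and $\mathcal Q$ may have infinitely many orbits.

\section{Admissible actions and their quotients}
\label{actions}

We fix constants in the following order:
$$
\delta=\max(\delta_1,1),\quad \kappa=10c\delta,\quad C=\pi\sinh(5\kappa),\quad A=100C,\quad \rho=\max(\rho_0,10^5A).
$$
Next we choose $\lambda>0$ so small that, with $\varepsilon=(\lambda/2C)^2$,
\begin{equation}
\label{lambda}
\lambda\delta\le\delta_0,\qquad 1000\lambda\rho\le\min(\Delta_0,1),\qquad \lambda c\delta\log_2(2+\delta/\varepsilon)\le1.
\end{equation}
We choose integers $h\ge10^4$ and $M$ such that $\lambda h\rho$ and $\lambda M\varepsilon$ are at least $10\pi\sinh\rho$. Finally, $p_0=10Mh$, and $p>p_0$ is a prime.

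From now on, $\Sigma$ is a direct sum of cyclic groups of distinct prime orders greater than $p$. It may be trivial. It is locally cyclic, and each of its subgroups is generated by elements of prime order.

Let $\Gamma=G\rtimes\Sigma$ act on a $\delta$-hyperbolic space $X$ with a point $o$ whose stabilizer is $\Sigma$. We call the action \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] If $|x-y|\ge A$, then the elements of $G$ that move $x$ and $y$ by at most $\kappa$ lie in one cyclic subgroup.
\item[(A2)] Let $1\ne g\in G$. Either $\|g\|\ge\varepsilon$, or $g$ has order $p$ and the points that it moves by at most $\kappa$ form a set of diameter at most $3\rho$.
\item[(A3)] Let $T\le\Gamma$ and $T\cap G=1$. If $T$ moves $x$ and $y$ by at most $\kappa$ and $|x-y|\ge2\rho$, then $T$ fixes a point of the orbit $Go$ within $3\rho$ of $x$.
\end{itemize}
Throughout this section the action is admissible. For a loxodromic $g\in G$, let $E(g)$ be the stabilizer of $Y_g$ in $G$.

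\begin{lemma}
\label{cyclic}
\textup{(i)} The group $E(g)$ is infinite cyclic.

\textup{(ii)} If $U\subseteq G$ moves $x$ and $y$ by at most $r$ and $|x-y|\ge20r+2A$, then $U$ lies in a cyclic subgroup.
\end{lemma}

\begin{proof}
(i) A non-loxodromic element of $G$ that fixes both ends of $g$ is trivial by (H3) and (A2). An element exchanging the ends would thus have order $2$, which (A2) forbids. So all non-trivial elements of $E(g)$ are loxodromic. Those that move a given point of $Y_g$ by at most $9c\delta$ move all of $Y_g$ by at most $\kappa$. By (A1) they lie in a cyclic group, so there are finitely many of them. Every bounded part of $Y_g$ is covered by finitely many sets of diameter $3c\delta$. Hence $E(g)$ acts properly on $Y_g$, and $\langle g\rangle$ has finite index in it. An infinite torsion-free virtually cyclic group is cyclic.

(ii) If $U$ has no loxodromic element, apply (H1) and (A1). Otherwise let $g\in U$ be loxodromic, let $g'\in U$, and put $w=[g,g']$. By (H1) and (A1), $w$ and $gwg^{-1}$ lie in a cyclic group. If $w$ has finite order, then $g$ normalizes $\langle w\rangle$, so a power of $g$ commutes with $w$. If $w$ is loxodromic, then $g\in E(w)$. In both cases $w\in E(g)$. Thus $g'$ conjugates $g$ into $E(g)$, whence $g'\in E(g)$.
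\end{proof}

A \emph{relator family} is a $\Gamma$-invariant set $\mathcal R$ of subgroups $\langle r\rangle$ of $G$ such that:
\begin{itemize}
\item[(R1)] $\lambda\|r\|\ge10\pi\sinh\rho$, and $\langle r\rangle$ has index $1$ or $p$ in $E(r)$;
\item[(R2)] the $\kappa$-neighbourhoods of the cylinders of distinct members of $\mathcal R$ meet in a set of diameter at most $1000\rho$.
\end{itemize}
Fix such a family. By~\eqref{lambda}, Theorem~\ref{sc} applies to the pairs $(\langle r\rangle,Y_r)$ in the rescaled space $\lambda X$. We obtain an action of $\bar\Gamma=\bar G\rtimes\Sigma$ on a $\delta$-hyperbolic space $\bar X$. Part~(iii) of the theorem gives the following lifting principle.

\begin{itemize}
\item[(L)] Let $x$ be a base point. An element $\bar\gamma\in\bar\Gamma$ that moves $\bar x$ by less than $\rho/100$ has a unique preimage $\gamma$ that moves $x$ by less than $\rho/100$ in $\dot X$. We call it the \emph{small lift} at $x$. It satisfies $|y-\gamma y|=|\bar y-\bar\gamma\bar y|$ for $y\in B(x,\rho/100)$.
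\end{itemize}
By uniqueness, a subgroup that moves $\bar x$ by less than $\rho/200$ lifts isomorphically. In particular, the stabilizers of $x$ and $\bar x$ are identified.

\begin{lemma}
\label{rotation}
Let $\bar v$ be an apex with non-trivial stabilizer $\langle u\rangle$ in $\bar G$. Then $u$ has order $p$, and:
\begin{itemize}
\item[(i)] the stabilizer of $\bar v$ in $\bar\Gamma$ is abelian;
\item[(ii)] $u$ fixes no point at distance more than $\kappa$ from $\bar v$;
\item[(iii)] for any $\bar x,\bar y$, all but at most $2M$ residues $n$ modulo $p$ satisfy $(\bar x|u^n\bar y)_{\bar v}\le\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
The order is given by Theorem~\ref{sc}(ii). We may take for $u$ the image of a generator $e$ of $\Stab_G(v)$. The quotient $\Stab_\Gamma(v)/\langle e\rangle$ embeds in $\Sigma$. Its elements have odd order, so none of them inverts $e$. Thus $\Stab_\Gamma(v)$ is a central extension of a locally cyclic group, and (i) follows.

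Let $n$ be at distance at least $M$ from $p\mathbb Z$, and let $|x-v|<\rho/3$. By (C3) and the choice of $M$, the preimages of $u^n$ that fix $v$ move $x$ by $2|x-v|$. The other preimages move it further. Hence $|\bar x-u^n\bar x|=2|\bar x-\bar v|$. By thinness of triangles, $(\bar y|u^n\bar y)_{\bar v}\le c\delta$ for every $\bar y$. This gives (ii). If $n$ and $n'$ both violate the inequality in (iii), then $(u^n\bar y|u^{n'}\bar y)_{\bar v}>\kappa-\delta>c\delta$. So $n-n'$ is at distance less than $M$ from $p\mathbb Z$.
\end{proof}

\begin{lemma}
\label{survival}
Let $g\in G$ be loxodromic with $\lambda\|g\|\le\rho/1000$, and suppose that $g$ fixes no apex. Then $\|\bar g\|\ge\min(1,\lambda\|g\|/2C)$.
\end{lemma}

\begin{proof}
Let $n$ be least with $n\lambda\|g\|>C$. Then $g^n$ moves a point $x\in Y_g$ by at most $\rho/1000+1$ in $\lambda X$. Suppose that $\|\bar g^n\|\le1$. By (H2) and (L), $g^n$ moves some point of $\dot X$ by at most $\kappa$. Since $E(g^n)=E(g)$, the element $g^n$ fixes no apex, so this point has depth at most $\kappa$. By (C1), $g^n$ then moves a point of $\lambda X$ by at most $C$, a contradiction. So $\|\bar g\|>1/n$. Finally, either $n=1$ or $n\lambda\|g\|\le2C$.
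\end{proof}

\begin{lemma}
\label{dichotomy}
Let $U\subseteq\bar\Gamma$ move $\bar x$ and $\bar y$ by at most $\kappa$, where $|\bar x-\bar y|\ge A$. Then one of the following holds.
\begin{itemize}
\item[(a)] $U$ fixes an apex $\bar v$ such that $|\bar x-\bar v|\le\rho+A$ and $[\bar x,\bar y]$ meets the open ball $B(\bar v,\rho)$.
\item[(b)] There are base points $x',y'$ at distance at least $90C$ in $\lambda X$ such that $|\bar x-\bar x'|\le\kappa$ and the small lifts of $U$ at $x'$ move both points by at most $C$ in $\lambda X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar z\in[\bar x,\bar y]$ be at distance $A$ from $\bar x$. The set $U$ moves $\bar z$ by at most $2\kappa$. If $\bar x$ or $\bar z$ has depth more than $\kappa$, then (a) holds by (C2). Otherwise there are base points within $\kappa$ of $\bar x$ and $\bar z$, and $U$ moves them by at most $4\kappa$. Now (L) and (C1) give (b).
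\end{proof}

By (H1), (A2) and~\eqref{lambda}, we also have:
\begin{equation}
\label{noelliptic}
\parbox{0.85\textwidth}{a non-trivial element of $G$ that moves by at most $C$ two points of $\lambda X$ at distance at least $90C$ is loxodromic.}
\end{equation}

\begin{lemma}
\label{cone}
Let $T\le\bar\Gamma$ and $T\cap\bar G=1$. Suppose that $T$ fixes an apex $\bar v$ and moves by at most $2\kappa$ a point $\bar z$ with $|\bar z-\bar v|=\rho$. Then $T$ lifts isomorphically to a subgroup of $\Gamma$ that moves by at most $c\delta$ in $X$ all points of a cylinder whose apex projects to $\bar v$.
\end{lemma}

\begin{proof}
The point $\bar z$ is in the base, and we take the small lift of $T$ at $z$. The point of $[\bar z,\bar v]$ at distance $2\kappa$ from $\bar z$ has depth at least $2\kappa-\delta$, and $T$ moves it by at most $3\kappa$. By (L) and (C2), the lifted group fixes an apex over $\bar v$. Its elements have odd finite order, so they fix both ends of the corresponding cylinder. Apply (H3).
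\end{proof}

\begin{proposition}
\label{step}
Suppose that $\|g\|\ge\ell>0$ for all loxodromic $g\in G$ that fix no apex. Then the action of $\bar\Gamma$ on $\bar X$ satisfies \textup{(A1)--(A3)}, with $\min(1,\lambda\ell/2C)$ in place of $\varepsilon$.
\end{proposition}

\begin{proof}
(A1) Apply Lemma~\ref{dichotomy}. In case~(a) use Theorem~\ref{sc}(ii). In case~(b) use Lemma~\ref{cyclic}(ii) with $r=C/\lambda$.

(A2) Let $\|\bar g\|\le1$. By (H2), $\bar g$ moves a point by at most $\kappa$. So it fixes an apex, or it has a lift $g$ that moves a point of $\lambda X$ by at most $C$. Thus $\bar g^p=1$, unless there is such a lift that is loxodromic and fixes no apex. In that case Lemma~\ref{survival} gives the required lower bound.

Now let $\bar g$ have order $p$ and move $\bar x,\bar y$ by at most $\kappa$, where $|\bar x-\bar y|\ge A$. We claim that $\bar x$ is within $\rho+A$ of an apex fixed by $\bar g$. This is clear in case~(a) of Lemma~\ref{dichotomy}. In case~(b) the lift $g$ is loxodromic by~\eqref{noelliptic}, so it fixes an apex by Lemma~\ref{survival}. By (H3) and~\eqref{lambda}, $x'$ is within $C+1$ of $Y_g$ in $\lambda X$, and the claim follows. The same applies to $\bar y$. By Lemma~\ref{rotation}(ii) the two apices coincide, so $|\bar x-\bar y|\le3\rho$.

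(A3) Apply Lemma~\ref{dichotomy} to $T$. In case~(a), since $|\bar x-\bar y|\ge2\rho$, the segment contains a point at distance exactly $\rho$ from $\bar v$. By Lemma~\ref{cone} and (A3) for $X$, a lift of $T$ fixes a point of $Go$ within $3\lambda\rho\le1$ of the cylinder in $\lambda X$. The image of this point is within $2\rho+A+1$ of $\bar x$.

In case~(b), the lift of $T$ consists of elements of finite order. By (H1), it moves by at most $c\delta$ in $X$ the part of $[x',y']$ that remains after deleting length $C/\lambda$ at each end. Applying (A3) for $X$ to this part, we get a fixed point of $\bar G\bar o$ within $\kappa+C+2$ of $\bar x$.
\end{proof}

\begin{lemma}
\label{thin}
Let $g\in G$ have order $p$ and fix $x\in X$. Then every point that $\bar g$ moves by at most $\kappa$ is within $A$ of $\bar x$.
\end{lemma}

\begin{proof}
Otherwise, by (H1) and (L), $g$ moves by at most $2\kappa$ a point of $\dot X$ at distance $A$ from $x$. By Lemma~\ref{cyclic}(i), $g$ fixes no apex, so this point has depth at most $\kappa$. Passing to a nearby base point and using (C1), we contradict~\eqref{noelliptic}.
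\end{proof}

We write $\Fix\sigma$ for the fixed subgroup of an automorphism $\sigma$. The next lemma shows that the quotient creates no new fixed elements.

\begin{lemma}
\label{fixed}
For $\sigma\in\Sigma$, the subgroup $\Fix\sigma$ of $\bar G$ is the image of the subgroup $\Fix\sigma$ of $G$.
\end{lemma}

\begin{proof}
Let $\sigma$ fix $\bar g$. Then it fixes $\bar o$ and $\bar g\bar o$, so it moves the segment between them by at most $c\delta$. Call a base point of $\bar X$ \emph{good} if $\sigma$ moves it by at most $4\kappa$. Every point of the segment of depth at most $\kappa$ is within $\kappa$ of a good point. If the segment goes deeper into a cone, then $\sigma$ fixes its apex. By Lemma~\ref{cone}, the image of the corresponding cylinder then consists of good points, and this image is path connected. Hence $\bar o$ and $\bar g\bar o$ are joined by a finite sequence of good points with steps at most $5\kappa$.

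Lift this sequence step by step, starting at $o$. By (L) and induction, $\sigma$ moves each lifted point exactly as far as it moves its image. The last point is $go$ for a preimage $g$ of $\bar g$, so $\sigma$ fixes $go$. As $o$ has trivial stabilizer in $G$, it follows that $\sigma$ fixes $g$.
\end{proof}

\section{The proof of necessity}
\label{necessity}

Let $\mathbf V$ be a chain variety of monoids or semigroups with more than two subvarieties. Let $e$ be an identity that fails in $\mathbf V$. The subvarieties violating $e$ form a chain. Their intersection $\mathbf V^e$ also violates $e$, because a deduction of $e$ uses only finitely many identities. Thus a subvariety violates $e$ if and only if it contains $\mathbf V^e$.

Let $Q$ be the countable chain of all the varieties $\mathbf V^e$. Then $\mathbf W\mapsto\{\mathbf U\in Q:\mathbf U\subseteq\mathbf W\}$ is an order embedding of $L(\mathbf V)$ into $\Ini(Q)$. It is onto, since the join of an initial segment $D$ satisfies every $e$ with $\mathbf V^e\notin D$.

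The identity $x\approx y$ gives the first element of $Q$, which is an atom. The atoms of the lattices of monoid and semigroup varieties are finitely based~\cite{GLV,SVV}. Since $L(\mathbf V)$ is a chain, our atom is defined within $\mathbf V$ by a single identity $e$. Then $\mathbf V^e$ is the second element of $Q$. So each of a) and b) implies d).\qed

\section{The proof of sufficiency: construction of the groups}
\label{groups}

\subsection{The data}

Let $G_0$ be the free product of a countable family of at least two non-trivial countable groups of exponent $p$. We call them \emph{factors}, and denote by $Z$ the set of their non-trivial elements. Let $\Sigma$ act on $G_0$ by permuting the factors, so that an element preserving a factor fixes it pointwise. Let $\Psi$ be a countable set of $\Sigma$-equivariant maps $Z\to Z$.

Let $X_0$ be the Bass--Serre tree of the star with the trivial group at the centre and the factors at the leaves. Give all edges length $\kappa$. The tree has a vertex $o$ adjacent to the vertex $x_H$ fixed by $H$, for every factor $H$. The group $G_0\rtimes\Sigma$ acts on $X_0$, and $\Sigma$ is the stabilizer of $o$. This action is admissible. Indeed, a non-trivial element of $G_0$ fixes exactly one point or has translation length at least $4\kappa$. A group $T$ as in (A3) fixes $[x,y]$ outside the $\kappa$-neighbourhoods of its ends.

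We construct admissible actions of groups $\Gamma_m=G_m\rtimes\Sigma_m$ on spaces $X_m$, where $\Sigma_0=\Sigma$. To pass from stage $m$ to stage $m+1$, we take the quotient by a relator family. We then restrict to a subgroup $\Sigma_{m+1}\le\Sigma_m$, \emph{which may be chosen freely at that moment}. The natural maps $X_m\to X_{m+1}$ are $\lambda$-Lipschitz. We keep the names $o$ and $x_H$ for the images of these points. The translates of the points $x_H$ are called \emph{marked}. By (L), the stabilizer of $x_H$ in $\Gamma_m$ is $H\times\Stab_{\Sigma_m}(H)$.

\subsection{Burnside steps}

For even $m$, the family consists of the groups $\langle e^p\rangle$, where $e$ is loxodromic, $E(e)=\langle e\rangle$ and $\|e\|\le\rho$. Condition (R1) holds because $p>M$. Such an $e$ moves the $\kappa$-neighbourhood of its cylinder by at most $2\rho$, so Lemma~\ref{cyclic}(ii) gives (R2). By Proposition~\ref{step}, the new action is admissible, and the loxodromic elements of $G_{m+1}$ have translation length at least $\lambda/2C$.

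\subsection{Link steps}

Let $m$ be odd, so that $X_m$ carries the apices of the preceding Burnside step. A \emph{link} is a pair of distinct apices $\{v,tv\}$ with $t\in G_m$ and $|v-tv|\le3\rho$. Choose one link from each $\Gamma_m$-orbit. For each chosen link fix $v$, $t$ and a generator $u$ of $\Stab_{G_m}(v)$.

Let $T$ be the pointwise stabilizer of the link in $\Gamma_m$. By Lemma~\ref{rotation}, $T\cap G_m=1$ and $T$ centralizes $u$. It also centralizes $t$. Indeed, for $\tau\in T$ we have $\tau t\tau^{-1}=tu^k$ for some $k$, and the order of $\tau$ is prime to $p$. No element of $\Gamma_m$ exchanges $v$ and $tv$, since an odd power of it would be an involution in $G_m$.

Enumerate $Z\cup\Psi$, with repetitions if necessary, and call its members \emph{tasks}. Assign the $i$th task to the $n$th link step whenever $n\equiv2^{i-1}\pmod{2^i}$. Thus every task recurs with bounded gaps.

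Each chosen link receives the following list of \emph{targets}.
\begin{itemize}
\item[(T1)] The identity element is listed twice.
\item[(T2)] Suppose that the task is $z\in Z$. By (A3), choose $g\in G_m$ such that $T$ fixes $go$ and $|v-go|\le3\rho$. Then $g^{-1}Tg\le\Sigma_m$. If this subgroup fixes $z$, list $gzg^{-1}$.
\item[(T3)] Suppose that the task is $\psi\in\Psi$. Consider each $y$ that is conjugate into an abelian factor and has $y\in t\langle u\rangle$ or $y^{-1}\in t\langle u\rangle$. Write $y=gzg^{-1}$ with $g\in G_m$ and $z$ in that factor, and list $g\psi(z)g^{-1}$.
\end{itemize}

By (H5), $tu^n$ is loxodromic whenever $(t^{-1}v|u^ntv)_v\le\kappa$. By Lemma~\ref{rotation}(iii), there are therefore at most $4M$ elements $y$ in (T3). So the list has at most $4M+2$ entries.

Every target is centralized by $T$ and moves $v$ by at most $20\rho$. This is clear for (T1) and (T2). For (T3) we use the following fact, valid at all stages.

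\begin{lemma}
\label{marked}
A non-trivial element of $G_m$ fixes at most one marked point.
\end{lemma}

\begin{proof}
This is true in $X_0$. Suppose that $\bar g\ne1$ fixes marked points $\bar x,\bar y$ at the next stage. By (L), it has a lift $g$ fixing $x$, and $g$ has order $p$. By Lemma~\ref{thin}, $|\bar x-\bar y|\le A$. By (L) again, $g$ fixes a lift $y$ of $\bar y$. This lift is marked, so $y=x$ by induction.
\end{proof}

In (T3), let $H$ be the factor containing $z$. The group $T$ centralizes $y$, so it fixes $gx_H$. The orders of its elements are prime to $p$, whence $g^{-1}Tg\le\Stab_{\Sigma_m}(H)$. This group fixes $z$, and hence $\psi(z)$. Further, $y$ moves $v$ by at most $3\rho$, so $|v-gx_H|\le5\rho$ by (H2) and (A2). The target moves $gx_H$ by at most $4\kappa$. This proves both claims.

For each entry $w$ of the list we introduce a relator
\begin{equation}
\label{relator}
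r=w^{-1}u^{n_0}\,tu^{n_1}\,tu^{n_2}\cdots tu^{n_h}.
\end{equation}
Put $r_k=w^{-1}u^{n_0}tu^{n_1}\cdots tu^{n_k}$. The \emph{line} of $r$ is the $r$-periodic broken line through
$$
\dots,\ v,\ r_0v,\ r_1v,\ \dots,\ r_hv=rv,\ rr_0v,\ \dots
$$
If $w\in\langle u\rangle$, we choose $n_0$ so that $r_0=1$ and omit repeated vertices. The edges $r^ir_k(v,tv)$ with $0\le k<h$ are \emph{ordinary}. Apart from them there is at most one edge per period, of length between $2\rho$ and $20\rho$.

At each vertex, the Gromov product of the two neighbours has the form $(x|u^{n_k}y)_v$, where $x$ and $y$ do not depend on the exponents. Different vertices of a period correspond to different $k$. By Lemma~\ref{rotation}(iii) and the inequality $p>10Mh$, we can choose the exponents one at a time so that:
\begin{itemize}
\item all these Gromov products are at most $\kappa$;
\item the exponents $n_1,\dots,n_h$ of all the relators of one link are pairwise distinct modulo $p$;
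\item the sums $n_1+\dots+n_h$ of the two relators from (T1) differ modulo $p$.
\end{itemize}

\begin{lemma}
\label{pieces}
The $\Gamma_m$-conjugates of the groups $\langle r\rangle$ form a relator family, and $E(r)=\langle r\rangle$.
\end{lemma}

\begin{proof}
By (H5), $\|r\|\ge h\rho$. Let $r,r'$ be relators and $\gamma\in\Gamma_m$. Suppose that the $\kappa$-neighbourhoods of $Y_r$ and $\gamma Y_{r'}$ meet in a set of diameter more than $1000\rho$. By (H5), the line of $r$ and the $\gamma$-image of the line of $r'$ both follow, within $10\kappa$, one segment of length $1000\rho$. Along it each line has at most one edge that is not ordinary. So along a subsegment of length $100\rho$ both lines consist of ordinary edges.

An ordinary edge joins apices at distance at most $3\rho$, while distinct apices are at least $2\rho$ apart. Hence an apex within $20\kappa$ of an ordinary edge is one of its ends. It follows that the two lines share two consecutive ordinary edges. Thus $r$ and $r'$ belong to the same chosen link. The lines traverse these edges in the same direction, since no element reverses a link.

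Comparing the first shared edges, we get $\gamma r'^{\,j}r'_l=r^ir_k\tau$ for some $\tau\in T$ and some $i,j,k,l$. Comparing the second ones, we get $tu^{n_{k+1}}tv=tu^{n'_{l+1}}tv$, because $\tau$ centralizes $u$ and $t$. By Lemma~\ref{rotation}(ii), $n_{k+1}\equiv n'_{l+1}\pmod p$. Hence $r'=r$ and $l=k$. Since $\tau$ commutes with $r_k$ and $r$, we conclude that $\gamma\in T\langle r\rangle$.

In particular, $\gamma\langle r'\rangle\gamma^{-1}=\langle r\rangle$, which proves (R2). Taking $r'=r$ and $\gamma\in E(r)$, we get $E(r)\subseteq T\langle r\rangle\cap G_m=\langle r\rangle$.
\end{proof}

Proposition~\ref{step} with $\ell=\lambda/2C$ shows that the new action is admissible. This completes the induction.

\subsection{The limit group}

Let $G$ be the direct limit of the groups $G_m$. Repeated use of (L) and~\eqref{lambda} gives:
\begin{equation}
\label{frozen}
\parbox{0.85\textwidth}{a non-trivial element of $G_m$ that moves some point by at most $3\rho$ has non-trivial image in $G$.}
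\end{equation}

\begin{lemma}
\label{limit}
\begin{itemize}
\item[(i)] The group $G$ has exponent $p$, and the factors embed in it.
\item[(ii)] If $H,H'$ are factors, $g\in G$ and $gHg^{-1}\cap H'\ne1$, then $H=H'$ and $g\in H$.
\item[(iii)] If $y\in G_m$ moves a point by at most $3\rho$ and its image in $G$ is conjugate into a factor, then $y$ is conjugate into a factor in $G_m$.
\item[(iv)] For $\sigma\in\Sigma_m$, the subgroup $\Fix\sigma$ of $G_m$ is generated by the factors that $\sigma$ fixes. If $\sigma$ lies in all $\Sigma_m$, the same holds in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At a late even stage, a given element $g$ moves $o$ by at most $1$. Then $g^p=1$ holds already or is imposed by the next step. The factors embed by~\eqref{frozen}.

(ii) By Lemma~\ref{marked}, $gx_H=x_{H'}$ at some stage. The fibres of $X_m\to X_{m+1}$ are the orbits of the kernel of $G_m\to G_{m+1}$. So some preimage of $g$ satisfies the same equality in $X_0$.

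(iii) We may assume that $y\ne1$. Let $y$ move $x$ by at most $3\rho$. At some stage $n\ge m$, the image of $y$ fixes a marked point. If $n>m$, it moves the image of $x$ by at most $1$. By Lemma~\ref{thin}, the marked point is within $A$ of the image of $x$. By (L), the image of $y$ at stage $n-1$ also fixes a marked point. Continue down to stage $m$.

(iv) In $G_0$ this follows from the normal form in a free product. Now apply Lemma~\ref{fixed}. An element fixed by $\sigma$ in $G$ has a fixed preimage at some finite stage.
\end{proof}

\subsection{Words of bounded length}

A finite set $S\subseteq G$ is \emph{general} if it lies neither in a cyclic subgroup nor in a conjugate of a factor. An element $u\in G$ \emph{dominates $S$ at an odd stage $m$} if there is an apex $v\in X_m$ such that $u$ has a non-trivial preimage in $G_m$ fixing $v$, and each element of $S$ has a preimage moving $v$ by at most $3\rho$. Then $u\ne1$ by~\eqref{frozen}. We denote these preimages by the same letters as their images.

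\begin{lemma}
\label{dominate}
For every general set $S$ there is an odd $m$ such that, for each $i\ge0$, some product of at most $2p^i$ elements of $S$ dominates $S$ at stage $m+2i$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a loxodromic $g\in G_n$ and preimages of $S$ all move a point $x$ by at most $\rho/1000$ in $\lambda X_n$. If $g$ fixes an apex created in the next step, then this is a Burnside step, by Lemma~\ref{pieces} and (R1). By (H3) and~\eqref{lambda}, the apex is within $\rho+\rho/1000+1$ of $x$. By (L), $\bar g\ne1$. Thus $g$ dominates $S$ at stage $n+1$. Otherwise $g$ remains loxodromic by Lemma~\ref{survival}, now with $\|\bar g\|\le\rho/1000$. The hypothesis then holds at stage $n+1$, and the first alternative must occur at the next Burnside step. So $g$ dominates $S$ at some stage, and at stage $n+2$ if $n$ is odd.

Let $n$ be least such that some set of preimages of $S$ moves a point of $X_n$ by at most $\kappa$. Such an $n$ exists because distances shrink. If $n=0$, then $S$ is conjugate into a factor. So $n>0$. The point has depth at most $\kappa$, since otherwise $S$ would lie in a cyclic group. By (L) and (C1), $S$ has preimages that move a point of $\lambda X_{n-1}$ by at most $C$. By the minimality of $n$ and (H4), a product of at most two of them is loxodromic. The observation proves the case $i=0$.

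Suppose that $u$ dominates $S$ at a stage $n$, with apex $v$. Choose $s\in S\setminus\langle u\rangle$. By Lemma~\ref{rotation}(iii) and (H5), $su^k$ is loxodromic for some $0\le k<p$. It moves $v$ by at most $3\rho$. By the observation, it dominates $S$ at stage $n+2$.
\end{proof}

Let $u$ dominate $S$ at stage $m$ with apex $v$, and let $s\in S\setminus\langle u\rangle$. Then $\{v,sv\}$ is a link. Let $v_0,u_0,t_0$ be the data of the chosen link in its orbit. Some $\gamma\in\Gamma_m$ maps $(v_0,t_0v_0)$ to $(v,sv)$ or to $(v,s^{-1}v)$. Hence
\begin{equation}
\label{transport}
\gamma u_0\gamma^{-1}=u^i,\qquad \gamma t_0\gamma^{-1}=s^{\pm1}u^j
\end{equation}
for some $i,j$ with $p\nmid i$. By~\eqref{relator}, for each target $w$ of the chosen link, the \emph{transported target} $\gamma w\gamma^{-1}$ equals in $G$ a word of length at most $(h+1)p$ in $u$ and $s$.

Call elements $s,u$ of a group of exponent $p$ \emph{tied} if
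$$
s^eu^{k_1}\cdots s^eu^{k_h}=s^eu^{l_1}\cdots s^eu^{l_h}=1
$$
for some $e=\pm1$ and residues with $\sum k_i\not\equiv\sum l_i\pmod p$. Since $h<p$, a normal subgroup that contains one of two tied elements contains the other.

\begin{proposition}
\label{tied}
For every general set $S$ there is a product $u\ne1$ of at most two elements of $S$ such that each element of $S$ lies in $\langle u\rangle$ or is tied with $u$. Consequently, every finite non-cyclic abelian subgroup of $G$ is conjugate into a factor.
\end{proposition}

\begin{proof}
Take $u$ from Lemma~\ref{dominate} and apply~\eqref{transport} to the two relators from (T1). In an abelian group, an element tied with $u$ lies in $\langle u\rangle$. So a general set never generates an abelian group.
\end{proof}

\begin{corollary}
\label{simple}
Suppose that a group of exponent $p$ satisfies the first conclusion of Proposition~\ref{tied} for every non-commuting set $S$ of at most four elements. Then all non-abelian subgroups of its ultrapowers are simple.
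\end{corollary}

\begin{proof}
The hypothesis is a universal sentence, so it holds in such a subgroup $B$. Let $x,y\in B$ not commute, and let $z,s\in B$ with $z\ne1$. Apply the hypothesis to $\{x,y,z,s\}$. The normal closure of $z$ contains $u$, and hence $s$.
\end{proof}

\begin{proposition}
\label{maps}
For each $\psi\in\Psi$ there is a number $N$ with the following property. If $H$ is an abelian factor, $1\ne z\in H$ and $s\in G\setminus H$, then some $H$-conjugate of $\psi(z)$ is a word of length at most $N$ in $z$ and $s$. The number $N$ depends only on $p$ and the place of $\psi$ among the tasks.
\end{proposition}

\begin{proof}
The set $\{z,s\}$ is general by Lemma~\ref{limit}(ii). By Lemma~\ref{dominate}, a word $u$ of bounded length dominates it at a stage $m$ whose task is $\psi$. The preimage $y$ of $z$ at this stage fixes a marked point by Lemma~\ref{limit}(iii). Marked points lie in the base, so $y$ does not fix the apex $v$, by Lemma~\ref{rotation}(ii). Take $\gamma$ as in~\eqref{transport} for the link $\{v,yv\}$.

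Rule (T3) applies to $\gamma^{-1}y\gamma$, written as $gz'g^{-1}$. Write $\gamma g=g'\sigma$ with $g'\in G_m$ and $\sigma\in\Sigma_m$. Then $y=g'\sigma(z')g'^{-1}$, and the transported target is $g'\psi(\sigma(z'))g'^{-1}$. In $G$, Lemma~\ref{limit}(ii) gives $g'\in H$. Since $H$ is abelian, $\sigma(z')=z$.
\end{proof}

\begin{proposition}
\label{elements}
Let $z\in Z$ and $m_0\ge0$. There is a number $N$ such that, in each of the following cases, some conjugate of an element of the orbit $\Sigma_{m_0}z$ is a word of length at most $N$ in a general set $S$.
\begin{itemize}
\item[(i)] $\Sigma_{m_0}$ fixes $z$.
\item[(ii)] There is an element $\sigma$ of prime order, lying in all $\Sigma_m$, such that $S$ is not conjugate into $\Fix\sigma$. Moreover, every $\tau\in\Sigma_{m_0}$ of prime order that moves $z$ fixes only factors that are fixed by $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
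By Lemma~\ref{dominate}, a word $u$ of bounded length dominates $S$ at a stage $m\ge m_0$ whose task is $z$. Let $v$ be its apex. It suffices to find $s\in S\setminus\langle u\rangle$ for which (T2) lists a target, since the transported target then has the required form. In case~(i) every $s$ will do.

In case~(ii), suppose that there is no such $s$. Then, for each $s\in S\setminus\langle u\rangle$, the elements $u,s$ are centralized by some $\gamma_s\tau\gamma_s^{-1}$, where $\gamma_s\in\Gamma_m$ and $\tau\in\Sigma_m$ has prime order and moves $z$. By Lemma~\ref{limit}(iv), $\Fix\tau\subseteq\Fix\sigma$ in $G_m$. So $\gamma_s\sigma\gamma_s^{-1}$ centralizes $u$ and $s$ too. It fixes $v$, the only apex fixed by $u$.

The stabilizer of $v$ in $\Gamma_m$ is abelian, and its quotient by $\langle u\rangle$ embeds in $\Sigma$. It therefore has only one subgroup of order $|\sigma|$. So a single conjugate of $\sigma$ centralizes all of $S$. Since $\Sigma$ is abelian, this is a $G_m$-conjugate of $\sigma$. Thus $S$ is conjugate into $\Fix\sigma$, a contradiction.
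\end{proof}

\section{The proof of sufficiency: the subvariety lattice}
\label{chain}

Let $Q$ be as in condition~d), and let $Q^\circ$ be $Q$ without its first two elements.

\subsection{The choice of factors}

Let $\Sigma=\bigoplus_{j\in\mathbb Q}\langle\sigma_j\rangle$, where the $\sigma_j$ have distinct prime orders greater than $p$. Choose distinct integers $n(r)\ge2$ for $r\in\mathbb Q$. The factors \emph{of index $r$} are copies of $\mathbb Z_p^{n(r)}$, one for each coset of $\langle\sigma_j:j>r\rangle$ in $\Sigma$. The group $\Sigma$ permutes them by translation. We add two factors $\langle a\rangle,\langle b\rangle$ of order $p$. They have index $-\infty$ and are fixed by $\Sigma$. Thus $\sigma_j$ fixes exactly the factors of index less than $j$.

The set $\Psi$ consists of the following equivariant maps:
\begin{itemize}
\item a \emph{successor} map, which permutes the non-trivial elements of each factor in a single cycle, and which we take as the first task;
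\item for $z,z'\in Z$, where the index of $z'$ is at most that of $z$, the map $\psi_{z,z'}$ that sends $\sigma(z)$ to $\sigma(z')$ for all $\sigma\in\Sigma$ and is the identity elsewhere.
\end{itemize}
We shall have $\Sigma_m=\langle\sigma_j:j\in I_m\rangle$, where $\mathbb Q=I_0\supseteq I_1\supseteq\cdots$. Let $P_{<r}$ and $P_{\le r}$ be the subgroups of $G$ generated by the factors of index less than $r$ and at most $r$, respectively. If $j$ lies in all $I_m$, then $P_{<j}=\Fix\sigma_j$ by Lemma~\ref{limit}(iv).

\begin{lemma}
\label{names}
For each $n\ge2$ there is an existential sentence $\pi_n$, depending only on $n$ and $p$, that holds in a non-abelian subgroup $P$ of $G$ if and only if $P$ contains a conjugate of a factor of rank $n$. If $j$ lies in all $I_m$, then $\pi_{n(j)}$ holds in $P_{\le j}$ and fails in $P_{<j}$.
\end{lemma}

\begin{proof}
Let $N$ be given by Proposition~\ref{maps} for the successor map. The sentence $\pi_n$ says that there are $x_1,\dots,x_n,s$ such that:
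\begin{itemize}
\item $B=\langle x_1,\dots,x_n\rangle$ is isomorphic to $\mathbb Z_p^n$, and $[x_1,s]\ne1$;
\item every word of length at most $N^{p^n}$ in $x_1,s$ that commutes with $x_1$ lies in $B$.
\end{itemize}
By Lemma~\ref{limit}(ii), a factor is the centralizer of each of its non-trivial elements. So a basis of a conjugate of a factor of rank $n$, together with any $s$ outside it, is a witness.

Conversely, take a witness. By Proposition~\ref{tied}, we may conjugate it so that $B$ lies in a factor $H$. The first $p^n$ successors of $x_1$ are words of length at most $N^{p^n}$ in $x_1,s$, so they lie in $B$. If $H\ne B$, they are distinct and non-trivial, which is impossible. Hence $B=H$.

Finally, suppose that $\sigma_j$ fixes a conjugate of a factor $H$ of index $j$. Then the distinct factors $H$ and $\sigma_j(H)$ are conjugate, contrary to Lemma~\ref{limit}(ii).
\end{proof}

\subsection{The choice of the sets $I_m$}

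The sentences $\pi_n$ will separate the subvarieties that we want. The next lemma prevents other sentences from creating additional ones.

\begin{lemma}
\label{generic}
The construction can be carried out so that there is a set $J\subseteq\bigcap_m I_m$, order isomorphic to $Q^\circ$, with the following property. For every existential sentence $\varphi$ true in $G$, there are $f=f(\varphi)\in J\cup\{-\infty\}$ and a rational $r>f$ such that:
\begin{itemize}
\item[(i)] $\varphi$ holds in $P_{\le r}$;
\item[(ii)] $I_m\cap(f,r]=\varnothing$ for all large $m$;
\item[(iii)] if $f\ne-\infty$, then $\varphi$ fails in $P_{<f}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the atomic subformulas of $\varphi$ as $w=1$. A tuple in $G_m$ \emph{secures} $\varphi$ if it witnesses $\varphi$ and the values of all these words $w$ move $o$ by at most $\rho$. By~\eqref{frozen}, its image witnesses $\varphi$ in $G$, however the construction continues. Conversely, any lift to $G_0$ of a witness in $G$ secures $\varphi$ at all late stages. We say that $\varphi$ is secured \emph{below $j$} if the tuple consists of words in factors of index less than $j$.

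Call $I\subseteq\mathbb Q$ \emph{roomy} for a finite set $F$ if $F\subseteq I$ and, for every $j\in F\cup\{+\infty\}$, the set $I$ contains a non-empty open interval with right end $j$. Enumerate $Q^\circ$ and the existential sentences. We proceed in rounds. Before each round, finitely many steps have been made, and the current set $I_m$ is roomy for a finite set $F$. This set is an ordered copy of the part of $Q^\circ$ treated so far. Initially $F=\varnothing$. A \emph{continuation} is a finite sequence of further steps, with all their choices, whose last set is still roomy for $F$.

Consider the next sentence $\varphi$. If no continuation secures it, then it will fail in $G$. Indeed, every finite part of the rest of the construction is a continuation.

Otherwise, let $j\in F\cup\{+\infty\}$ be least such that some continuation secures $\varphi$ below $j$, and carry out this continuation. Let $f$ be the greatest element of $F\cup\{-\infty\}$ less than $j$. Choose a rational $r\in(f,j)$ that bounds the indices used in the securing tuple. Make one more step and delete $(f,r]$ from the current set. It remains roomy for $F$. Now (i) and (ii) hold. If $f\ne-\infty$ and $\varphi$ were true in $P_{<f}$, then some continuation would secure it below $f$. This contradicts the choice of $j$, so (iii) holds.

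To finish the round, make one more step, keeping the current set. Then add to $F$ a point of this set in the position required by the next element of $Q^\circ$, if there is one. We take this point in one of the open intervals provided by roominess, so the set is roomy for the enlarged $F$. Finally, let $J$ be the union of the sets $F$.
\end{proof}

Fix such a construction and put $J^*=J\cup\{-\infty\}$. For $j\in J$ we have
\begin{equation}
\label{threshold}
f(\pi_{n(j)})=j.
\end{equation}
Indeed, by Lemma~\ref{names}, properties (i) and (iii) give $f\le j\le r$, and then (ii) gives $f=j$.

\begin{lemma}
\label{bounded}
Let $\varphi$ be an existential sentence true in $G$, and let $f=f(\varphi)$. There is a number $N$ with the following property. Let $S\subseteq G$ be a finite non-commuting set. If $f\ne-\infty$, assume that $S$ is not conjugate into $P_{<f}$. Then $\varphi$ has a witness consisting of words of length at most $N$ in $S$.
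\end{lemma}

\begin{proof}
Let $r$ be as in Lemma~\ref{generic}. Choose $m_0$ such that $I_{m_0}\cap(f,r]=\varnothing$ and $\varphi$ is secured in $G_{m_0}$ by words in elements $z_1,\dots,z_k\in Z$ of index at most $r$. Every $\tau\in\Sigma_{m_0}$ is an automorphism of $G_{m_0}$ and fixes $o$. So the same words in $\tau(z_1),\dots,\tau(z_k)$ also secure $\varphi$. Below, ``bounded'' means bounded independently of $S$.

Fix $z\in Z$ of index $r$. The set $S$ is general, because the factors are abelian. If $f=-\infty$, then $\Sigma_{m_0}$ fixes $z$. Otherwise, every $\sigma_j\in\Sigma_{m_0}$ that moves $z$ has $j\le f$, so it fixes only factors fixed by $\sigma_f$. In both cases Proposition~\ref{elements} applies. After conjugating $S$, we may assume that $\tau(z)$ has bounded length in $S$ for some $\tau\in\Sigma_{m_0}$.

Let $H$ be the factor containing $\tau(z)$, and choose $s\in S\setminus H$. The order of $H$ depends only on $r$. By Proposition~\ref{maps} for the successor map, all elements of $H$ have bounded length. By the same proposition for $\psi_{z,z_i}$, some $H$-conjugate of $\tau(z_i)$ has bounded length. Hence so does each $\tau(z_i)$.
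\end{proof}

\subsection{Completion of the proof}

Let $\mathcal K$ be the universal class generated by $G$. By Proposition~\ref{tied} and Corollary~\ref{simple}, Proposition~\ref{algebra} applies to $\mathcal K$ and to its non-trivial universal subclasses.

Let $B\in\mathcal K_0$. Embed $B$ in an ultrapower of $G$ and represent a finite generating tuple by tuples $S_i$ in $G$. Almost all $S_i$ are non-commuting. Let $D(B)$ consist of $-\infty$ and of those $j\in J$ for which almost all $S_i$ are not conjugate into $P_{<j}$. This is an initial segment of $J^*$. For every existential sentence $\varphi$ true in $G$,
\begin{equation}
\label{theory}
\varphi\text{ holds in }B\quad\Longleftrightarrow\quad f(\varphi)\in D(B).
\end{equation}
Indeed, if $f(\varphi)\notin D(B)$, then $B$ embeds in an ultrapower of $P_{<f(\varphi)}$, where $\varphi$ fails. If $f(\varphi)\in D(B)$, then Lemma~\ref{bounded} gives witnesses of bounded length in almost all $S_i$. There are only finitely many tuples of words of that length, so one of them works for almost all $i$. It gives a witness in $B$. By~\eqref{threshold} and~\eqref{theory}, $D(B)$ depends only on $B$.

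For a non-trivial subvariety $\mathbf W$ of $\var G$, put
$$
D(\mathbf W)=\bigcup\{D(B):B\in\mathbf W\cap\mathcal K_0\}\in\Ini(J^*).
$$
This map preserves inclusion. Conversely, suppose that $D(\mathbf W)\subseteq D(\mathbf W')$, and let $B\in\mathbf W\cap\mathcal K_0$. The failure of an identity in $B$ is an existential sentence true in $G$. By~\eqref{theory}, the identity also fails in some member of $\mathbf W'\cap\mathcal K_0$. Hence $B\in\mathbf W'$. By Proposition~\ref{algebra}(i), $\mathbf W\subseteq\mathbf W'$.

It remains to see that the map is onto. The empty segment corresponds to $\var\mathbb Z_p$. For a non-empty segment $D$, let $P=\bigcup_{j\in D}P_{\le j}$ and $\mathbf W=\var P$. The group $P$ is non-abelian. By Lemma~\ref{names}, for $j\in J$ it satisfies $\pi_{n(j)}$ if and only if $j\in D$. The finitely generated non-abelian subgroups of $P$ lie in $\mathbf W\cap\mathcal K_0$. By Proposition~\ref{algebra}(ii), every member of $\mathbf W\cap\mathcal K_0$ lies in the universal class generated by $P$. So~\eqref{threshold} and~\eqref{theory} give $D(\mathbf W)=D$.

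Thus $L(\var G)$ is $\Ini(J^*)$ with a new least element, and this chain is isomorphic to $\Ini(Q)$. So d) implies c), and Theorem~\ref{main} is proved.\qed

\section{Finite distributive lattices and corollaries}
\label{cor}

\begin{proof}[Proof of Theorem~\ref{finite}]
The given lattice is $\Ini(Q)$ with a new least element, for a finite partially ordered set $(Q,\preceq)$. If $Q$ is empty, take $\var\mathbb Z_p$. Otherwise number its elements $1,\dots,n$ so that $q\prec r$ implies $q<r$. Define groups $G^1,\dots,G^n$ in turn by the construction of Section~\ref{groups}. For $G^r$ the factors are a group $\langle a\rangle$ of order $p$, the group $\mathbb Z_p^{r+1}$, and the groups $G^q$ with $q\prec r$. The group $\Sigma$ is trivial, and $\Psi$ consists of all constant maps.

By Proposition~\ref{tied} and induction, each $G^r$ satisfies the hypothesis of Corollary~\ref{simple}, and the largest rank of its abelian subgroups is $r+1$. In particular, these groups have distinct existential theories.

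Let $S\subseteq G^r$ be general. By Proposition~\ref{elements}(i), after a conjugation $a$ has bounded length in $S$. By Proposition~\ref{maps}, every element of a factor then has length in $S$ bounded independently of $S$. So every existential sentence true in $G^r$ has witnesses of bounded length in all general sets.

Let $B$ be a finitely generated non-abelian subgroup of an ultrapower of $G^r$. If almost all representing tuples are general, then $B$ has the same existential theory as $G^r$. Otherwise $B$ embeds in an ultrapower of some $G^q$ with $q\prec r$. By induction, $B$ has the existential theory of $G^q$ for some $q\preceq r$, and then $\var B=\var G^q$. Fix also a subgroup $B^r$ of $G^r$ generated by a general set. It is simple and has the existential theory of $G^r$.

A finite union of universal classes is universal. By Proposition~\ref{algebra}(i), every non-trivial subvariety of $\var\{G^1,\dots,G^n\}$ therefore has the form
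$$
\mathbf W_D=\var\bigl(\{\mathbb Z_p\}\cup\{G^q:q\in D\}\bigr),\qquad D\in\Ini(Q).
$$
Suppose that $G^r\in\mathbf W_D$. By Proposition~\ref{algebra}(ii), $B^r$ embeds in an ultrapower of some $G^q$ with $q\in D$. So it has the existential theory of $G^{q'}$ for some $q'\preceq q$, and $r=q'\in D$. Thus $D\mapsto\mathbf W_D$ is an isomorphism onto the lattice of non-trivial subvarieties.
\end{proof}

Taking $Q^\circ$ to be the negative integers or the rationals in Theorem~\ref{main}, we obtain the next two statements. Both apply equally to varieties of groups, monoids and semigroups.

\begin{corollary}
There is a variety whose subvariety lattice has order type $3+\omega^*$. This lattice satisfies the ascending chain condition and violates the descending chain condition.\qed
\end{corollary}

\begin{corollary}
There is a chain variety with continuum many subvarieties, whose subvariety lattice contains a copy of the real line.\qed
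\end{corollary}

The three-element case of the last corollary is Kozhevnikov's theorem~\cite{Koz}.

\begin{corollary}
Let $p>p_0$ be a prime, and let $\mathbb L$ satisfy condition~\textup{d)} of Theorem~\ref{main}. Then there are continuum many varieties $\mathbf V$ of groups of exponent $p$ such that $L(\mathbf V)\cong\mathbb L$ and all finite groups in $\mathbf V$ are abelian.
\end{corollary}

\begin{proof}
In Section~\ref{chain}, the ranks $n(r)$ may run through any infinite set $R$ of integers greater than $1$. By Lemma~\ref{names} and Proposition~\ref{algebra}(ii), we have $n\in R$ if and only if $\pi_n$ holds in some finitely generated non-abelian simple group in $\var G$. So different sets $R$ give different varieties. A finite $p$-group has no non-abelian simple quotient. By the subdirect decomposition in the proof of Proposition~\ref{algebra}, all finite groups in $\var G$ are therefore abelian.
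\end{proof}

Theorems~\ref{main} and~\ref{finite} answer the following question affirmatively for chains and for finite lattices. We do not know the answer in general.

\begin{question}
Let $D$ be a countable bounded distributive lattice. Is there a variety of groups of exponent $p$ whose non-trivial subvarieties form a lattice dual to the ideal lattice of $D$?
\end{question}

\end{document}
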